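\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^n}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Sd}{\mathcal S_\delta}
\newcommand{\oW}{\overline W}
\newcommand{\oO}{\overline\Omega}
\newcommand{\Rsym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

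\title[Michell type $\Gamma$-limits for convex energies]{Michell type $\Gamma$-limits of optimal design for convex energies and constraints of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the vanishing weight $\Gamma$-limit of compliance minimization on Lipschitz domains of any dimension $n\ge2$, for convex superlinear energies and for a class of equilibrium operators of any order that includes elasticity and plates. The weight may be penalized or prescribed. For energies of $p$-growth, no bound on the energy norm of the loads is needed: the limit is a Michell type functional plus an explicit constant. The lower bound rests on an inequality for concentrating sequences which extends the vanishing mass theorem of Gennaioli and Rindler from first order operators to all orders.
\end{abstract}

\maketitle

\section{Introduction}

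In \cite{Olb22}, following \cite{Olb17}, Olbermann obtained Michell truss theory \cite{Mic04} as the $\Gamma$-limit of compliance minimization problems with a large penalty on the weight. His theorem concerns the energy $|\sigma|^2$ in two and three dimensions, and loads that converge as measures and obey a growth condition in $W^{-1,2}$. He leaves open what happens without this condition. We show that the $\Gamma$-limit is then shifted by an explicit constant, which vanishes if and only if the condition holds. We do so in every dimension, for general convex energies, for equilibrium operators of any order, and also when the weight is prescribed exactly.

\medskip

The formal link between the two models goes back to Kohn and Strang \cite{KS86} and to Allaire and Kohn \cite{AK93}. For prescribed weight, the form of the limit was conjectured by Bouchitt\'e \cite{Bou03}. Babadjian, Iurlano and Rindler \cite{BIR23} proved the convergence of minimal values and of almost minimizers for the Frobenius norm in two and three dimensions. Andreakis, Iurlano and Rindler \cite{AIR26} extended this to all quadratic energies and all dimensions. Both results are for a fixed boundary load on a $C^2$ domain. They include the $\Gamma$-liminf inequality, but give recovery sequences only for minimizers of the limit problem. Full $\Gamma$-convergence, for general integrands and dimensions, is posed as an open problem in \cite{BIR23}. Theorem \ref{thm:weight} below solves it.

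\medskip

The lower bounds in \cite{BIR23,AIR26} use compensated compactness for quadratic forms. For other energies one needs a substitute of linear growth. For first order operators such a statement was recently found by Gennaioli and Rindler \cite{GR26}, in their proof of the $L^1$ form of Bouchitt\'e's vanishing mass conjecture. Theorem \ref{thm:conc} below provides it for operators of any order, with right hand sides.

\subsection{Notation}
Let $n\geq 2$, let $\Omega\subset\R^n$ be open, bounded and connected with Lipschitz boundary, and let $V$ be a finite-dimensional Euclidean space. We write $\M(\oO;V)$ and $\M^+(\oO)$ for the finite $V$-valued and non-negative measures on $\oO$, $|E|$ for the Lebesgue measure of $E$, and $\|\cdot\|_r$ for the $L^r$ norm. Integrable functions are identified with measures. Functions and measures on $\oO$ are extended by zero and differential equations hold in $\mathcal D'(\R^n)$, so that they include the traction boundary condition. The parameter $\e$ runs through a sequence of positive numbers tending to $0$.

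Let $k\ge1$, let $A_\alpha:V\to\R^m$ be linear, and put
\[
\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \bA(\xi)=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad \Lambda=\bigcup_{\xi\in S^{n-1}}\ker\bA(\xi).
\]
Except in Theorem \ref{thm:conc} and its proof, we assume that
\begin{equation}\label{eq:A}
\bA(\xi)\text{ has rank $m$ for every }\xi\in\mathbb C^n\setminus\{0\}.
\end{equation}
The main example is $\A=-\dv$ on $\Rsym$, where the wave cone $\Lambda$ consists of the singular matrices. Other examples are several copies of this operator (multiple loads) and $\dv\dv$ on $\Rsym$ (plates). A distribution $g$ supported in $\oO$ is \emph{balanced} if it annihilates all polynomials $u$ with $\A^*u=0$. In the main example these are the infinitesimal rigid motions.

\medskip

The complementary energy density $W:V\to[0,\infty]$ is assumed to be convex, lower semicontinuous and finite near $0$, with $W(0)=0$ and $W(\tau)/|\tau|\to\infty$ as $|\tau|\to\infty$. The value $+\infty$ is allowed, so yield constraints are included. We define
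\begin{align}
\oW(\sigma)&=\inf\Big\{\sum_i\theta_iW(\tau_i):\ \theta_i>0,\ \sum_i\theta_i=1,\ \tau_i\in\Lambda,\ \sum_i\theta_i\tau_i=\sigma\Big\},\label{eq:Wbar}\\
h(\sigma)&=\inf_{t>0}\,t\big(1+\oW(\sigma/t)\big).\notag
\end{align}
The function $h$ is convex and positively one-homogeneous. For $(\mu,\nu)\in\M(\oO;V)\times\M^+(\oO)$, describing the stress and the distribution of material, let
\[
\E_{\e,g}(\mu,\nu)=\frac1\e\int_\omega W(\e\sigma)\dd x\qquad\text{if }\nu=\e^{-1}\one_\omega,\ \ \mu=\sigma\one_\omega,\ \ \A\mu=g
\]
for some Borel set $\omega\subset\Omega$ and some $\sigma\in L^1(\Omega;V)$, and let
\[
\E_{0,g}(\mu,\nu)=\int_{\oO}\oW\Big(\frac{\mathrm d\mu}{\mathrm d\nu}\Big)\dd\nu\qquad\text{if }\mu\ll\nu,\ \ \A\mu=g.
\]
The functionals with penalized weight are
\[
\G_{\e,g}(\mu)=\frac1\e\int_{\{\sigma\ne0\}}\big(W(\e\sigma)+1\big)\dd x,\qquad
\G_{0,g}(\mu)=\int_{\oO}h\Big(\frac{\mathrm d\mu}{\mathrm d|\mu|}\Big)\dd|\mu|,
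\]
provided that $\A\mu=g$ and, for the first one, that $\mu=\sigma\in L^1(\Omega;V)$. In all other cases these four functionals are $+\infty$. For $\A=-\dv$, $W=|\cdot|^2$ and $\e=\lambda^{-1/2}$, $\G_{\e,g}$ is the functional studied in \cite{Olb22}. Finally, the compliance of a probability measure $\nu$ on $\oO$ is
\[
\C_{\e,g}(\nu)=\inf_\mu\E_{\e,g}(\mu,\nu),\qquad \C_{0,g}(\nu)=\inf_\mu\E_{0,g}(\mu,\nu).
\]
Thus $\C_{\e,g}$ is finite only on shapes of volume exactly $\e$.

\subsection{Statement of results}
We consider loads of the form
\begin{equation}\label{eq:L}
g_\e=\A G_\e,\qquad g=\A G,\qquad G_\e\to G\ \text{ in }L^1(\Omega;V).
\end{equation}
This covers all balanced loads with $g_\e\wsto g$ in $\M(\oO;\R^m)$, see Remark \ref{rem:main} (i). We work in either of the following two settings.

\begin{itemize}
\item[(a)] For some $1<p<\infty$ we have $C^{-1}|\tau|^p-C\le W(\tau)\le C(1+|\tau|^p)$. Fix a convex function $W_\infty$ with $C^{-1}|\tau|^p\le W_\infty(\tau)\le C|\tau|^p$ and $W-W_\infty=o(|\tau|^p)$ at infinity. One may take $W$ itself if it is $p$-homogeneous, and $\max\{W-C,c|\cdot|^p\}$ with $C$ large and $c$ small in general. Put
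\[
\kappa_\e=\inf\Big\{\frac1\e\int_\Omega W_\infty(\e\sigma)\dd x:\ \sigma\in L^p(\Omega;V),\ \A\sigma=g_\e\Big\}.
\]
We assume that $\kappa=\lim\kappa_\e\in[0,\infty]$ exists, which is always true along a subsequence.
\item[(b)] No growth bound is imposed on $W$, we put $\kappa=0$, and
\begin{equation}\label{eq:b}
\frac1\e\int_{\{t\e|G_\e|>1\}}W(t\e G_\e)\dd x\to0\qquad\text{for every }t>0.
\end{equation}
For a fixed load this is no restriction, see Remark \ref{rem:main} (iii).
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:L}, and either \emph{(a)} or \emph{(b)}.
\begin{itemize}
\item[(i)] (Compactness) If $\E_{\e,g_\e}(\mu_\e,\nu_\e)+\nu_\e(\oO)$ is bounded, then a subsequence of $(\mu_\e,\nu_\e)$ converges weakly-*.
\item[(ii)] (Lower bound) If $(\mu_\e,\nu_\e)\wsto(\mu,\nu)$, then
\[
\liminf_{\e\to0}\E_{\e,g_\e}(\mu_\e,\nu_\e)\ge\E_{0,g}(\mu,\nu)+\kappa.
\]
\item[(iii)] (Upper bound) For every $(\mu,\nu)$ there are $(\mu_\e,\nu_\e)\wsto(\mu,\nu)$ with
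\[
\limsup_{\e\to0}\E_{\e,g_\e}(\mu_\e,\nu_\e)\le\E_{0,g}(\mu,\nu)+\kappa.
\]
\end{itemize}
\end{theorem}

In the next statement, $\Gamma$-convergence is meant in the same sequential weak-* sense.

\begin{theorem}\label{thm:weight}
Let the assumptions of Theorem \ref{thm:main} hold.
\begin{itemize}
\item[(i)] (Penalized weight) $\G_{\e,g_\e}$ $\Gamma$-converges to $\G_{0,g}+\kappa$, and sequences of bounded energy are weakly-* precompact.
\item[(ii)] (Prescribed weight) Suppose that $\E_{0,g}(\mu',\nu')<\infty$ for some pair with $\nu'(\oO)<1$; this is automatic if $W$ is finite everywhere. Then $\C_{\e,g_\e}$ $\Gamma$-converges to $\C_{0,g}+\kappa$ on the probability measures on $\oO$.
\item[(iii)] (Lipschitz shapes) In setting \emph{(a)}, suppose that $|\supp g_\e|=0$ for every $\e$. Then the recovery sequences in \emph{(ii)} can be taken to be $\e^{-1}\one_{\omega_\e}$, where $\omega_\e$ is $\Omega$ minus finitely many disjoint closed cubes contained in $\Omega$.
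\end{itemize}
\end{theorem}

The main step in the lower bound is the following result, in which neither \eqref{eq:A} nor a constant rank condition is assumed.

\begin{theorem}\label{thm:conc}
Let $\A$ be any homogeneous constant coefficient operator of order $k\ge1$. Let $f:V\to\R$ be convex and positively one-homogeneous with $f\ge0$ on $\Lambda$. Let $O\subset\R^n$ be open, and let $\sigma_j$ be bounded in $L^1(O;V)$ and converge to $0$ in measure. Suppose that
\[
\A\sigma_j=\A G_j+\sum_{|\alpha|<k}\partial^\alpha\gamma_{j,\alpha}\quad\text{in }\mathcal D'(O),
\]
where $G_j$ converges in $L^1(O;V)$ and the $\gamma_{j,\alpha}$ are measures of uniformly bounded variation. Then
\[
\liminf_{j\to\infty}\int_O\varphi f(\sigma_j)\dd x\ge0\qquad\text{for all }\varphi\in C_c(O),\ \varphi\ge0.
\]
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[(i)] If $g_\e$ is not balanced, the functionals are identically $+\infty$. If the $g_\e$ are balanced and $g_\e\wsto g$ as measures, then $g_\e\to g$ in $W^{-k,q}(\R^n)$ for $1<q<n/(n-1)$ by compact embedding. Hence \eqref{eq:L} holds with $G_\e=Tg_\e$, where $T$ is the operator of Lemma \ref{lem:T}.

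\item[(ii)] By the same lemma, $\kappa_\e$ is comparable to $\e^{p-1}\|g_\e\|_{W^{-k,p}(\R^n)}^p$. So the hypothesis $\lambda^{-1/4}\|g_\lambda\|_{W^{-1,2}}\to0$ of \cite{Olb22} says that $\kappa=0$. Since $\G_{0,g}(G)<\infty$, this hypothesis is necessary and sufficient for the $\Gamma$-limit to be $\G_{0,g}$. The compactness and lower bound statements of \cite{Olb22} hold without it, and the upper bound does not. As $L^1\not\subset W^{-1,2}$, every $\kappa\in[0,\infty]$ occurs there, even for smooth balanced loads tending to $0$ in $L^1$. The function $h$ for $W=|\cdot|^2$ is computed in Appendix \ref{app}.

\item[(iii)] Let $g_\e=g$, and suppose that $\E_{\e_0,g}\not\equiv+\infty$ for some $\e_0$. Then $g=\A G$ with $W(\e_0G)\in L^1$. By convexity $\e^{-1}W(t\e G)\le(t/\e_0)W(\e_0G)$ for small $\e$, so \eqref{eq:b} holds with $G_\e=G$. For a fixed load, Theorem \ref{thm:main} therefore applies to every $W$ for which the problem is not void.

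\item[(iv)] Convergence of the loads in distributions cannot replace \eqref{eq:L}. For $n=2$, $\A=-\dv$ and $W=|\cdot|^2$, let $B_\e$ be concentric discs of area $\e$, and put $\nu_\e=\e^{-1}\one_{B_\e}$, $\mu_\e=\mathrm{Id}\,\nu_\e$, $g_\e=\A\mu_\e$. The energy is $2$, while the limit pair has energy $\oW(\mathrm{Id})=4$.

\item[(v)] The sets in Theorem \ref{thm:weight} (iii) are connected Lipschitz domains with $\partial\Omega\subset\partial\omega_\e$ and $|\omega_\e|=\e$. They are thus admissible in \cite{BIR23,AIR26}, and $\Gamma$-convergence holds in the setting of those papers. Outside the assumptions of (iii) we only construct Borel shapes.

\item[(vi)] For $k=1$ and $\A\sigma_j=0$, the inequality of Theorem \ref{thm:conc} is due to Gennaioli and Rindler \cite[Section 3]{GR26}. The class of test functions $f$ and the use of a smoothing semigroup (in their case the heat flow) are theirs. We use the Poisson semigroup, whose kernel dominates those of multipliers of order one. This lets us freeze the direction of the field and invert the resulting elliptic operator, as in \cite{DPR16}, at each point and scale.

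In \cite[Section 2]{GR26} it is shown, for an arbitrary closed cone, that a probability measure on the unit sphere of $V$ integrating all such $f$ non-negatively is a superposition of probability measures with barycenters in the cone. By Theorem \ref{thm:conc} this applies to the normalized limit distributions of the directions of $\varphi\sigma_j$. So the $L^1$ vanishing mass conjecture holds, in this interior form, for operators of every order.
\end{itemize}
\end{remark}

The letter $C$ denotes constants that may change from line to line. They never depend on $\e$.

\section{Preliminaries}

\subsection{The wave cone}
The facts in the next lemma are known, see \cite{Smi70,GmR19,Rai19}. We include their short proofs.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[(i)] There are $N\ge k$ and homogeneous constant coefficient operators $\mathcal Q_\alpha$ of order $N-k$ such that $\A\mathcal Q_\alpha=\partial^\alpha\,\mathrm{Id}$ for all $|\alpha|=N$.
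\item[(ii)] $\Lambda$ spans $V$.
\item[(iii)] There is a homogeneous constant coefficient operator $\mathcal P$ of order $d\ge1$ with $\A\mathcal P=0$, whose symbol acts on $\ker\bA(\xi)$ as multiplication by a number $c(\xi)>0$, for every $\xi\in S^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:A} and the Nullstellensatz, the ideal generated by the $m\times m$ minors of $\bA(\xi)$ contains all monomials of some degree $N$. By Cramer's rule, each minor times $\mathrm{Id}$ is the product of $\bA(\xi)$ and a polynomial matrix. Taking real and homogeneous parts gives $\bA(\xi)\mathbf Q_\alpha(\xi)=\xi^\alpha\mathrm{Id}$.

(ii) If $w\perp\Lambda$, then $w=\bA(\xi)^Tu(\xi)$ for each real $\xi\ne0$ and some $u(\xi)\in\R^m$. By (i), $q_1=\xi_1^Nu$ and $q_2=\xi_2^Nu$ are polynomials of degree at most $N-k$. Since $\xi_2^Nq_1=\xi_1^Nq_2$, the monomial $\xi_1^N$ divides $q_1$. Hence $q_1=0$ and $w=0$.

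(iii) Take $c=\det(\bA\bA^T)$ and the symbol $c\,\mathrm{Id}-\bA^T\operatorname{adj}(\bA\bA^T)\bA$.
\end{proof}

\subsection{A right inverse that preserves supports}
We use the following result of Costabel and McIntosh \cite{CM10}. Let $D'$ be bounded and star-shaped with respect to a ball, and let $\vartheta$ be a test function in that ball with integral one. Then the associated Bogovski\u{\i} operator $B$ is a pseudodifferential operator on $\R^n$ of order $-1$ and type $(1,0)$. It maps $C_c^\infty(D')$ to $C_c^\infty(D';\R^n)$, preserves the property of being supported in $\overline{D'}$, and satisfies $\dv Bg=g-\langle g,1\rangle\vartheta$ for compactly supported distributions $g$.

\begin{lemma}\label{lem:T}
Let $D$ be a bounded connected Lipschitz domain. There is a matrix $T=T_D$ of pseudodifferential operators of order $-k$ and type $(1,0)$, with compactly supported kernel, such that $T$ maps $C_c^\infty(D;\R^m)$ to $C_c^\infty(D;V)$, preserves the property of being supported in $\overline D$, and satisfies $\A Tg=g$ for every balanced $g$ supported in $\overline D$.
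\end{lemma}

\begin{proof}
Cover $\overline D$ by finitely many open sets $O_i$ such that $O_i\cap D$ is star-shaped with respect to a ball, and let $\varphi_i$ be a subordinate smooth partition of unity. Multiply the corresponding Bogovski\u{\i} operators on both sides by a cutoff function equal to one near $\overline D$, and apply them $N$ times to the components of $\varphi_ig$. For $g$ supported in $\overline D$ this gives
\[
g=\sum_{|\alpha|=N}\partial^\alpha B_\alpha g+Kg,\qquad Kg=\sum_{l=1}^L\langle g,w_l\rangle\psi_l,
\]
where the $B_\alpha$ have order $-N$ and both support properties, $w_l\in C_c^\infty(\R^n;\R^m)$ and $\psi_l\in C_c^\infty(D;\R^m)$. With $T_0=\sum_\alpha\mathcal Q_\alpha B_\alpha$ we have $g=\A T_0g+Kg$.

The space $Y=\A C_c^\infty(D;V)$ contains every $g\in C_c^\infty(D;\R^m)$ that annihilates all the $w_l$. So any linear functional on $C_c^\infty(D;\R^m)$ vanishing on $Y$ is given by a linear combination $w$ of the $w_l$. Then $\A^*w=0$ in $D$, and $w$ is a polynomial on $D$ by Lemma \ref{lem:alg} (i). Hence $Y$ contains all balanced test functions. Choose a linear map $T_1:\operatorname{span}\{\psi_l\}\to C_c^\infty(D;V)$ with $\A T_1\psi=\psi$ for balanced $\psi$. If $g$ is balanced, then so is $Kg=g-\A T_0g$. Thus $T=T_0+T_1K$ has the required properties.
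\end{proof}

We write $\Pi=T_\Omega\A$. If $\sigma$ is supported in $\oO$, then so is $\Pi\sigma$, and $\A\Pi\sigma=\A\sigma$. As $\Pi$ has order $0$, it is a Calder\'on--Zygmund operator \cite[Chapter VI]{Ste93}. That is, it is bounded on $L^r$ for $1<r<\infty$, it is of weak type $(1,1)$, and its kernel satisfies H\"ormander's condition. Also, $T:W^{-k,r}\to L^r$ is bounded for $1<r<\infty$.

\subsection{Mollification}
By the Lipschitz property of $\partial\Omega$, there are a finite smooth partition of unity $\varphi_i\ge0$ near $\oO$ and test functions $\zeta_i\ge0$ of integral one, supported in suitable cones within the unit ball, such that
\[
\Sd\mu=\sum_i\zeta_{i,\delta}*(\varphi_i\mu),\qquad\zeta_{i,\delta}=\delta^{-n}\zeta_i(\cdot/\delta),
\]
belongs to $C_c^\infty(\Omega)$ for all measures $\mu$ on $\oO$ and all small $\delta$. The operator $\Sd$ is positive, preserves mass, and moves it by at most $\delta$. Moreover $\Sd G\to G$ in $L^1$ for $G\in L^1(\Omega;V)$.

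\begin{lemma}\label{lem:moll}
Let $z\in\M(\oO;V)$ satisfy $\A z=0$. Then $z_\delta=\Sd z-\Pi\Sd z$ belongs to $C_c^\infty(\Omega;V)$, $\A z_\delta=0$, and $\|z_\delta-\Sd z\|_1\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Each $\A(\varphi_iz)$ is a sum of derivatives of order less than $k$ of compactly supported measures. So it lies in $W^{-k,q}$ for $1<q<n/(n-1)$. Therefore $\A\Sd z=\sum_i\zeta_{i,\delta}*\A(\varphi_iz)\to\A z=0$ in $W^{-k,q}$. The claims follow from Lemma \ref{lem:T}.
\end{proof}

\subsection{The envelope $\oW$}
By Carath\'eodory's theorem, a bounded number of terms suffices in \eqref{eq:Wbar}. If $\theta\to0$ while $\theta W(\tau)$ stays bounded, then $\theta\tau\to0$ by superlinearity. Since $\Lambda$ is closed, it follows that $\oW$ is lower semicontinuous and that the infimum is attained whenever it is finite. Hence
\begin{equation}\label{eq:dual}
\oW(\sigma)=\sup_{e\in V}\big(e\cdot\sigma-\oW^*(e)\big),\qquad \oW^*(e)=\sup_{\tau\in\Lambda}\big(e\cdot\tau-W(\tau)\big)\in[0,\infty).
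\end{equation}
Clearly $\oW\ge W$. By Lemma \ref{lem:alg} (ii), $\oW$ is finite near $0$, and it is finite everywhere if $W$ is. In particular $h$ is finite.

\subsection{The Poisson kernel}
Let $\T=\R^n/\mathbb Z^n$, and let $P_t>0$ be the function on $\T$ with Fourier coefficients $e^{-2\pi t|\xi|}$. For $b$ smooth on $\R^n\setminus\{0\}$ and positively homogeneous, let $\|b\|=\|b\|_{C^{n+2}(S^{n-1})}$ and
\[
K^b_t(x)=\sum_{\xi\in\mathbb Z^n\setminus\{0\}}b(\xi)e^{-2\pi t|\xi|}e^{2\pi i\xi\cdot x},\qquad \Theta_t=\int_t^\infty s^{-1}e^{-s/2}P_s\dd s.
\]
Note that $\int_0^\infty\|\Theta_t\|_1\dd t=2$.

\begin{lemma}\label{lem:kernel}
If $b$ has degree $1$, then $|K^b_t|\le C\|b\|t^{-1}e^{-t}P_t$. If $b$ has degree $-l$ with $l\in\{0,\dots,k-1\}$, then $|K_t^b|\le C\|b\|\Theta_t$.
\end{lemma}

\begin{proof}
Let $b$ have degree $1$, and decompose $b(\xi)e^{-2\pi t|\xi|}$ smoothly into pieces with $|\xi|\sim2^j$, $j\in\mathbb Z$. Integrating by parts, the inverse Fourier transform on $\R^n$ of such a piece is bounded by $C\|b\|2^{j(n+1)}(1+2^j(t+|x|))^{-n-2}$. The sum over $j$ is at most $C\|b\|(t+|x|)^{-n-1}$, which is comparable to $\|b\|/t$ times the Poisson kernel of $\R^n$. Poisson summation gives the claim for $t\le1$. For $t\ge1$ we use $|K_t^b|\le C\|b\|e^{-2\pi t}$ and $P_t\ge\min P_1>0$.

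If $b$ has degree $-l$, then $\tilde b=(2\pi|\xi|)^{l+1}b/l!$ has degree $1$ and $K^b_t=\int_t^\infty(s-t)^lK^{\tilde b}_s\dd s$. Now apply the first estimate.
\end{proof}

\section{Proof of the lower bound}

\subsection*{Concentrating sequences}
We first prove a quantitative, periodic form of Theorem \ref{thm:conc}.

\begin{proposition}\label{prop:key}
Let $\A$ and $f$ be as in Theorem \ref{thm:conc}, with $|f(\tau)|\le|\tau|$. For each $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. If $v\in L^1(\T;V)$ and measures $\gamma_\alpha$ on $\T$ satisfy
\[
\A v=\sum_{|\alpha|<k}\partial^\alpha\gamma_\alpha,\qquad\|v\|_1+\sum_\alpha|\gamma_\alpha|(\T)\le1,
\]
then for every $R>1$,
\begin{equation}\label{eq:key}
\int_{\T}f(v)\dd x\ge-\delta-\frac{C_\delta}{\log R}-\int_{\{|v|\le R\}}|v|\dd x.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $v\ne0$. Put $v_t=P_t*v$, $u_t=P_t*|v|>0$ and $M_t=v_t/u_t$, so that $|M_t|\le1$. The functions $v_t(x)$ and $u(t,x)=u_t(x)$ are harmonic on $(0,\infty)\times\T$. In this proof $\nabla$ and $\Delta$ act on $(t,x)$. We have $\nabla u=K_t^{b_0}*|v|$ with $b_0(\xi)=2\pi(-|\xi|,i\xi)$, so Lemma \ref{lem:kernel} gives
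\begin{equation}\label{eq:harnack}
t|\nabla u|\le Cu.
\end{equation}
Let $U=\{(t,x):f(M_t(x))<-\delta\}$.

\medskip
\emph{Step 1: Freezing the direction.} The set $\mathcal K=\{M\in V:|M|\le1,\ f(M)\le-\delta\}$ is compact and disjoint from $\Lambda$. For $M\in\mathcal K$, the symbols
\[
a_M(\xi)=\frac{\bA(\xi)M}{|\bA(\xi)M|^2}
\]
are therefore smooth away from $0$ and homogeneous of degree $-k$, with $\|a_M\|\le C_\delta$. Put $w=|v|M-v$. The equation for $v$ yields, for $\xi\in\mathbb Z^n\setminus\{0\}$,
\[
\widehat{|v|}(\xi)=a_M(\xi)\cdot\bA(\xi)\hat w(\xi)+\sum_{|\alpha|<k}(2\pi i)^{|\alpha|-k}\xi^\alpha\,a_M(\xi)\cdot\hat\gamma_\alpha(\xi).
\]
Multiplying by $b_0(\xi)e^{-2\pi t|\xi|}$, we obtain
\[
\nabla u(t,\cdot)=K^{b}_{t/2}*(u_{t/2}M-v_{t/2})+\sum_{|\alpha|<k}K_t^{b_\alpha}*\gamma_\alpha.
\]
Here $b$ has degree $1$, $b_\alpha$ has degree $1+|\alpha|-k\le0$, and $\|b\|+\|b_\alpha\|\le C_\delta$. This identity holds for every $M\in\mathcal K$. At a point $(t,x)\in U$ we use it with $M=M_t(x)$. Lemma \ref{lem:kernel} gives
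\begin{equation}\label{eq:frozen}
|\nabla u|\le C_\delta\big(t^{-1}I+J\big)\quad\text{in }U,
\end{equation}
where $J(t,\cdot)=\Theta_t*\sum_\alpha|\gamma_\alpha|$ and
\[
I(t,x)=\int_{\T}P_{t/2}(x-y)\,u_{t/2}(y)\,|M_{t/2}(y)-M_t(x)|\dd y.
\]

\medskip
\emph{Step 2: Summing over scales.} The measure $P_{t/2}(x-y)u_{t/2}(y)\dd y$ has mass $u_t(x)$, and the mean of $M_{t/2}$ with respect to it is $M_t(x)$. By the Cauchy--Schwarz inequality,
\[
I^2\le uD,\qquad D(t,\cdot)=P_{t/2}*\big(u_{t/2}|M_{t/2}|^2\big)-u_t|M_t|^2\ge0.
\]
With $q(t)=\int u_t|M_t|^2\dd x\in[0,1]$ we have $\int D(t,x)\dd x=q(t/2)-q(t)$. For $0<t_0<t_1$ it follows that
\[
\int_{t_0}^{t_1}\!\int_{\T}D\dd x\,\frac{\mathrm dt}t=\int_{t_0/2}^{t_0}q\,\frac{\mathrm dt}t-\int_{t_1/2}^{t_1}q\,\frac{\mathrm dt}t\le\log2.
\]
At points of $U$ where $t^{-1}I\ge J$, \eqref{eq:frozen} gives $t|\nabla u|^2/u\le C_\delta D/t$. At the other points of $U$, \eqref{eq:harnack} and \eqref{eq:frozen} give $t|\nabla u|^2/u\le C|\nabla u|\le C_\delta J$. Since $\iint J\le2$, we conclude that
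\begin{equation}\label{eq:entropy}
\iint_Ut\,\frac{|\nabla u|^2}u\dd x\dd t\le C_\delta.
\end{equation}

\medskip
\emph{Step 3: A comparison function.} Put
\[
\beta(s)=\frac{(1+s)\log(1+s)}{\log R},\qquad\psi=-f(v_t)-\delta u,\qquad\Phi=\min\{\psi,\beta(u)\}.
\]
The function $\psi$ is continuous and superharmonic, because $f$ is convex. We have $\{\psi>0\}=U$ and $|\Phi|\le|\psi|\le2u$. Moreover
\[
0\le\Delta\beta(u)=\beta''(u)|\nabla u|^2\le\frac{|\nabla u|^2}{u\log R}.
\]
Thus $\Phi-\beta(u)=\min\{\psi-\beta(u),0\}$ is superharmonic, and $\Delta\Phi\le\Delta\beta(u)$ everywhere. On the open set $\{\psi<\beta(u)\}$ we even have $\Delta\Phi\le0$. Since $\beta(u)>0$, this set and $U$ cover $(0,\infty)\times\T$. Hence $\Delta\Phi\le\one_U\Delta\beta(u)$ in the sense of distributions.

Let $F(t)=\int\Phi(t,x)\dd x$ and $a(t)=\int\one_U\Delta\beta(u)\dd x$. Then $F''\le a$, and $\int_0^\infty ta(t)\dd t\le C_\delta/\log R$ by \eqref{eq:entropy}. The function $F(t)-\int_t^\infty(s-t)a(s)\dd s$ is concave and bounded on $(0,\infty)$, hence non-decreasing. As $u_t\to\|v\|_1\le1$ uniformly for $t\to\infty$, we get
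\[
F(0+)\le\beta(1)+\int_0^\infty ta(t)\dd t\le\frac{C_\delta}{\log R}.
\]
For $t\to0$ we have $(v_t,u_t)\to(v,|v|)$ in $L^1$. By Vitali's theorem,
\[
F(0+)=\int_{\T}\min\{\psi_0,\beta(|v|)\}\dd x,\qquad\psi_0=-f(v)-\delta|v|\le|v|.
\]
Where $|v|>R$ we have $\beta(|v|)\ge|v|$, so the minimum is $\psi_0$. Elsewhere it is at least $\psi_0-|v|$. This proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We may assume that $|f(\tau)|\le|\tau|$, so that $f$ is $1$-Lipschitz, and that $\varphi$ is smooth with $0\le\varphi\le1$. After a dilation and a translation, $\varphi$ is supported in $(0,1)^n$. Given $\eta>0$, choose $G'\in C_c^\infty(O;V)$ with $\lim_j\|G_j-G'\|_1\le\eta$, and regard
\[
v_j=\varphi(\sigma_j-G_j+G')
\]
as a function on $\T$. By the Leibniz rule, $\A v_j$ is a sum of derivatives of order less than $k$ of measures whose variations are bounded uniformly in $j$. So there is $S>0$, depending on $\eta$ but not on $j$, such that Proposition \ref{prop:key} applies to $v_j/S$. Since $\sigma_j\to0$ in measure,
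\[
\limsup_j\int_{\{|v_j|\le RS\}}|v_j|\dd x\le\limsup_j\int\min\{|\varphi\sigma_j|,RS\}\dd x+\eta=\eta.
\]
Therefore $\liminf_j\int\varphi f(\sigma_j)\dd x\ge-S(\delta+C_\delta/\log R)-2\eta$. Let $R\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection*{The contribution of the loads}
In this subsection we are in setting (a), and we write
\[
[\sigma]_\e=\e^{1-1/p}\|\sigma\|_p.
\]
Convexity and $p$-growth imply $|W(a+b)-W(a)|\le C(1+|a|+|b|)^{p-1}|b|$. For $W_\infty$ the same holds without the term $1$. By H\"older's inequality, if $[\sigma_\e]_\e\le C$, $[\tau_\e]_\e\to0$ and $|E_\e|\le C\e$, then
\begin{equation}\label{eq:pert}
\begin{split}
&\frac1\e\int_{E_\e}|W(\e\sigma_\e+\e\tau_\e)-W(\e\sigma_\e)|\dd x\to0,\\
&\frac1\e\int_\Omega|W_\infty(\e\sigma_\e+\e\tau_\e)-W_\infty(\e\sigma_\e)|\dd x\to0.
\end{split}
\end{equation}

Whenever $g_\e=\A\sigma_\e$ with $\sigma_\e\in L^p(\Omega;V)$, we may and do assume that $G_\e\in L^p$ in \eqref{eq:L}. Indeed, by Lemma \ref{lem:moll} the fields $\sigma_\e+(G_\e-\sigma_\e)_\delta\in L^p$ carry the load $g_\e$ and converge to $G_\e$ in $L^1$ as $\delta\to0$.

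The next lemma shows that only the very large stresses contribute to $\kappa$. It is a variant of the decomposition lemma of \cite{FMP98}.

\begin{lemma}\label{lem:split}
Let $\sigma_\e\in L^p(\Omega;V)$ satisfy $\A\sigma_\e=g_\e$ and $[\sigma_\e]_\e\le C$. There are $R_\e\to\infty$ such that $\sigma^\flat_\e=\sigma_\e\one_{\{\e|\sigma_\e|\le R_\e\}}$ and $\sigma_\e^\sharp=\sigma_\e-\sigma_\e^\flat$ satisfy $[\Pi\sigma_\e^\flat]_\e\to0$ and
\[
\|\sigma_\e^\sharp\|_1\to0,\qquad|\{\sigma^\sharp_\e\ne0\}|=o(\e),\qquad\frac1\e\int_\Omega|W-W_\infty|(\e\sigma_\e^\sharp)\dd x\to0.
\]
\end{lemma}

\begin{proof}
The three displayed properties follow from $[\sigma_\e]_\e\le C$ for any $R_\e\to\infty$. For the remaining one, fix an integer $J\ge2$. For $R\in\{J^2,J^4,\dots,J^{2J}\}$, write $\sigma_\e=\sigma^1+\sigma^2+\sigma^3$ according to whether $\e|\sigma_\e|$ lies in $[0,R]$, $(R,J^2R]$ or $(J^2R,\infty)$. The middle intervals are disjoint, so we can choose $R=R(\e,J)$ with $[\sigma^2]_\e^p\le C/J$. Also $\|\sigma^3\|_1\le C(J^2R)^{1-p}$.

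Put $F=\Pi\sigma^1$ and $L=JR/\e$. As $\Pi$ is bounded on $L^{2p}$,
\[
\e^{p-1}\int_{\{|F|>L\}}|F|^p\dd x\le C\e^{p-1}L^{-p}(R/\e)^p\|\sigma_\e\|_p^p\le CJ^{-p}.
\]
Since $\Pi\sigma_\e=\Pi G_\e$, for any $G'\in L^p(\Omega;V)$ we have
\[
F=\Pi(G_\e-G'-\sigma^3)+\Pi(G'-\sigma^2).
\]
The weak type $(1,1)$ bound implies $\int\min\{|\Pi w|,L\}^p\dd x\le CL^{p-1}\|w\|_1$. Thus
\[
\e^{p-1}\int\min\{|F|,L\}^p\dd x\le C(JR)^{p-1}\|G_\e-G'\|_1+CJ^{1-p}+C[G']_\e^p+C/J.
\]
Let $\e\to0$, recalling that $R\le J^{2J}$, and then let $G'\to G$ in $L^1$. We obtain $\limsup_\e[F]_\e^p\le C(J^{1-p}+J^{-1})$ with $C$ independent of $J$. It remains to let $J=J(\e)\to\infty$ slowly enough and to put $R_\e=R(\e,J(\e))$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Passing to a subsequence, we may assume that the energies converge to a finite limit. Then $\nu_\e=\e^{-1}\one_{\omega_\e}$ with $|\omega_\e|\le C\e$, and $\mu_\e=\sigma_\e$ vanishes outside $\omega_\e$. In the limit, $\A\mu=g$.

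In setting (b), put $\sigma^\flat_\e=\sigma_\e$ and $\sigma^\sharp_\e=0$. In setting (a) we have $[\sigma_\e]_\e\le C$, and we use Lemma \ref{lem:split}. The field $\sigma^\sharp_\e+\Pi\sigma_\e^\flat$ is admissible in the definition of $\kappa_\e$. By \eqref{eq:pert} and the lemma,
\begin{equation}\label{eq:sharp}
\liminf_{\e\to0}\frac1\e\int_\Omega W(\e\sigma_\e^\sharp)\dd x\ge\kappa.
\end{equation}
This is trivially true in setting (b) as well. In both settings $W(\e\sigma_\e)=W(\e\sigma_\e^\flat)+W(\e\sigma^\sharp_\e)$, $\sigma^\flat_\e\wsto\mu$, $\sigma^\flat_\e\to0$ in measure, and
\[
\A\sigma_\e^\flat=\A(G_\e-\sigma_\e^\sharp),\qquad G_\e-\sigma^\sharp_\e\to G\ \text{ in }L^1.
\]
Along a further subsequence, $\e^{-1}W(\e\sigma^\flat_\e)\wsto\pi\in\M^+(\oO)$.

Fix $e\in V$ and define
\[
f(\tau)=\inf_{t>0}t\big(W(\tau/t)+\oW^*(e)\big)-e\cdot\tau.
\]
The first term is finite, non-negative and positively one-homogeneous. It is convex, since $tW(\tau/t)$ is jointly convex in $(t,\tau)$. By \eqref{eq:dual}, $f\ge0$ on $\Lambda$. Choosing $t=1/\e$ on $\omega_\e$, we find
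\[
\e^{-1}W(\e\sigma_\e^\flat)+\oW^*(e)\,\e^{-1}\one_{\omega_\e}-e\cdot\sigma_\e^\flat\ge f(\sigma^\flat_\e)\quad\text{a.e. in }\R^n.
\]
Theorem \ref{thm:conc} with $O=\R^n$ now yields the inequality between measures
\[
\pi\ge e\cdot\mu-\oW^*(e)\nu\qquad\text{for every }e\in V.
\]
If $\nu(Z)=0$, then $e\cdot\mu(Z)\le\pi(Z)$ for all $e$, so $\mu(Z)=0$. Thus $\mu\ll\nu$. Taking densities with respect to $\nu$, and then the supremum over a countable dense set of $e$, we get $\mathrm d\pi/\mathrm d\nu\ge\oW(\mathrm d\mu/\mathrm d\nu)$ from \eqref{eq:dual}. Hence $\pi(\oO)\ge\E_{0,g}(\mu,\nu)$. Together with \eqref{eq:sharp} this is the claim.
\end{proof}

\section{Compactness, upper bound}

\begin{proof}[Proof of compactness in Theorem \ref{thm:main}]
Since $|\tau|\le C(1+W(\tau))$, we have
\[
|\mu_\e|(\oO)\le C\big(\nu_\e(\oO)+\E_{\e,g_\e}(\mu_\e,\nu_\e)\big).
\]
So both sequences of measures are bounded.
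\end{proof}

\subsection*{Laminates}
The recovery sequence has to carry the load exactly and to vanish exactly off a small set. We achieve this by adding $\A$-free fields, so that no Korn inequality on the unknown shape is needed. The building block is the usual sequential laminate, localized by a potential.

\begin{lemma}\label{lem:lam}
Let $O$ be open and bounded, $\eta>0$, and $\sigma=\sum_{i=1}^I\theta_i\tau_i$ with $\theta_i\in(0,1)$ and $\tau_i\in\Lambda\setminus\{0\}$. There are $z\in L^\infty(\R^n;V)$ vanishing outside $O$, with $\A z=0$ and $\int z\dd x=0$, and a Borel partition $O=O'\cup E_1\cup\dots\cup E_I$ with $O'$ open, such that $\sigma+z=0$ in $O'$ and
\[
|E_i|\le(1+\eta)\theta_i|O|,\qquad\dist(\sigma+z,[0,\tau_i])\le2\sum_l\theta_l|\tau_l|\quad\text{a.e. in }E_i.
\]
\end{lemma}

\begin{proof}
First consider a single term $\theta\tau$, with $\tau\in\ker\bA(\xi)$ and $|\xi|=1$. Let $\chi$ be the $1$-periodic function equal to $1-\theta$ on $(0,\theta)$ and to $-\theta$ on $(\theta,1)$. Let $\phi$ be periodic with $\phi^{(d)}=\chi$. Choose $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ on an open set $O_1$ with $|O\setminus O_1|\le\eta\theta|O|/2$. With $\mathcal P$ from Lemma \ref{lem:alg}, put
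\[
z=c(\xi)^{-1}\mathcal P\big(j^{-d}\zeta(x)\phi(jx\cdot\xi)\tau\big)=\zeta(x)\chi(jx\cdot\xi)\tau+O(1/j).
\]
The error is uniformly small and vanishes in $O_1$. We have $\A z=0$ and $\int z\dd x=0$, and $\theta\tau+z$ lies within $O(1/j)$ of the segment $[0,\tau]$. It vanishes in
\[
O'=\{x\in O_1:\ jx\cdot\xi\in(\theta,1)+\mathbb Z\},
\]
and $|O\setminus O'|\le(1+\eta)\theta|O|$ for large $j$.

In general, apply this to $\theta_1\tau_1$ in $O$, then to $\theta_2\tau_2$ in the resulting set $O'$, and so on. Let $z_i$ be the field added and $E_i$ the set removed in the $i$-th step, and let $z=\sum z_i$. On $E_i$ we have $\sigma+z=(\theta_i\tau_i+z_i)+\sum_{l>i}\theta_l\tau_l$, which gives the claim.
\end{proof}

Terms with $\tau_i=0$ will simply be omitted when we apply this lemma. The next result removes the errors left by approximation. For the row-wise divergence of non-symmetric matrices, a related filling lemma with $L^1$ control is proved by different means in \cite{ANV26}.

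\begin{lemma}\label{lem:fill}
There is a constant $C_0$ such that for every $a>0$ and every $r\in L^\infty(\Omega;V)$ with $|r|\le a$, there is $\tilde r\in L^\infty(\Omega;V)$ with
\[
\A\tilde r=\A r,\qquad|\tilde r|\le C_0a,\qquad|\{\tilde r\ne0\}|\le C_0\|r\|_1/a.
\]
\end{lemma}

\begin{proof}
Let $r_0=0$. For $j\ge1$, let $r_j$ be the average of $r$ over the cubes of a dyadic grid so fine that $\|r-r_j\|_1\le2^{-j}\|r\|_1$, each grid refining the previous one. Then $|r_j|\le a$ and $r_j\to r$ a.e. Put $d_j=r_j-r_{j-1}$ and $O_0=\Omega$.

Suppose that the open set $O_{j-1}$ is given, and let $Q$ be an open cube of the $j$-th grid. Fix a basis of $V$ consisting of unit vectors in $\Lambda$. Expanding in this basis, we write the value of $d_j$ on $Q$ as $\sum_i\theta_i\tau_i$, with $\tau_i\in\Lambda$, $|\tau_i|=Ca$ and $\theta_i\le\min\{1/2,C|d_j|/a\}$. Apply Lemma \ref{lem:lam} with $\eta=1$ in each of the sets $O_{j-1}\cap Q$. We obtain an open set $O_j\subset O_{j-1}$ and an $\A$-free field $z_j$ vanishing outside $O_{j-1}$ such that
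\[
z_j=-d_j\ \text{ in }O_j,\qquad|z_j|\le Ca,\qquad|O_{j-1}\setminus O_j|\le C\|d_j\|_1/a.
\]
The sum $z_1+\dots+z_J$ equals $-r_J$ in $O_J$, and it equals $-r_{j-1}+z_j$ in $O_{j-1}\setminus O_j$ for $j\le J$. So these sums are bounded by $Ca$ and converge a.e. to an $\A$-free field $z$, with $z=-r$ on $\bigcap_jO_j$. Since $\sum_j\|d_j\|_1\le3\|r\|_1$, the field $\tilde r=r+z$ has the required properties.
\end{proof}

\subsection*{Decomposition of the loads}

\begin{lemma}\label{lem:loads}
Let $\kappa<\infty$. Then $g_\e=\A(\hat G_\e+H_\e)$, where $\hat G_\e\to G$ and $H_\e\to0$ in $L^1(\Omega;V)$, and
\[
\e\|\hat G_\e\|_\infty\to0,\qquad|\{H_\e\ne0\}|=o(\e).
\]
In setting \emph{(a)}, moreover, $[H_\e]_\e\le C$ and $\limsup_\e\e^{-1}\int W(\e H_\e)\dd x\le\kappa$. In setting \emph{(b)}, $\e^{-1}\int W(t\e H_\e)\dd x\to0$ for every $t>0$.
\end{lemma}

\begin{proof}
In setting (b), put $E_{\e,t}=\{t\e|G_\e|>1\}$. For fixed $t$, the expression in \eqref{eq:b} tends to $0$, and so does $t\int_{E_{\e,t}}|G_\e|\dd x$ by equi-integrability. This remains true for $t=t_\e\to\infty$ slowly enough. Take $H_\e=G_\e\one_{E_{\e,t_\e}}$ and $\hat G_\e=G_\e-H_\e$. The claims follow from Chebyshev's inequality and from the monotonicity of $t\mapsto W(t\tau)$.

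In setting (a), choose $\sigma_\e$ with $\A\sigma_\e=g_\e$ and $\e^{-1}\int W_\infty(\e\sigma_\e)\dd x\to\kappa$, and split it by Lemma \ref{lem:split}. Then $\limsup_\e\e^{-1}\int W(\e\sigma_\e^\sharp)\dd x\le\kappa$. Put
\[
G'_\e=G\one_{\{|G|\le\e^{-1/2}\}},\qquad a_\e=G_\e-G'_\e-\sigma_\e^\sharp\in L^p(\Omega;V).
\]
We have $\|a_\e\|_1\to0$ and $[G_\e']_\e\to0$. As $\Pi a_\e=\Pi\sigma_\e^\flat-\Pi G_\e'$, also $[\Pi a_\e]_\e\to0$.

We need a single field with the load $\A a_\e$ that is small in both norms, and we find it by an argument of Bourgain \cite{Bou92}. Since $\Omega$ is Lipschitz, $\oO$ with Lebesgue measure is a space of homogeneous type. For small $\e$, the Calder\'on--Zygmund decomposition in this space \cite[Chapter III]{CW71} at height $1/\e$ gives $a_\e=a^0+b$, where
\[
|a^0|\le C/\e,\qquad\|a^0\|_1\le C\|a_\e\|_1,\qquad b=\sum_ib_i.
\]
Here the $b_i$ have mean zero and are supported in $B_i\cap\oO$ for balls $B_i$ of bounded overlap, with $\sum\|b_i\|_1\le C\|a_\e\|_1$ and $\sum|B_i|\le C\e\|a_\e\|_1$. Put $\tilde a_\e=a^0+\Pi b$, so that $\A\tilde a_\e=\A a_\e$. We have
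\[
[a^0]_\e^p\le C\|a_\e\|_1\to0,\qquad[\Pi b]_\e\le[\Pi a_\e]_\e+C[a^0]_\e\to0.
\]
Using H\"ormander's condition outside $\bigcup2B_i$ and H\"older's inequality inside, we get
\[
\|\Pi b\|_1\le C\|a_\e\|_1+C\|a_\e\|_1^{1-1/p}[\Pi b]_\e\to0.
\]
Thus $\|\tilde a_\e\|_1+[\tilde a_\e]_\e\to0$. The set $E_\e=\{\e|\tilde a_\e|>\|\tilde a_\e\|_1^{1/2}\}$ has measure $o(\e)$. Take
\[
\hat G_\e=G'_\e+\tilde a_\e\one_{\Omega\setminus E_\e},\qquad H_\e=\sigma_\e^\sharp+\tilde a_\e\one_{E_\e}.
\]
The energy bound for $H_\e$ follows from \eqref{eq:pert}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We may assume that $\kappa$ and $\E_0:=\E_{0,g}(\mu,\nu)$ are finite. Let $\|\cdot\|_*$ be the norm on measures dual to the bounded Lipschitz functions. It metrizes weak-* convergence on bounded sets. Fix $\eta\in(0,1/2)$. We will construct pairs of total variation at most $C$ with
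\begin{equation}\label{eq:goal}
\begin{split}
&\limsup_{\e\to0}\big(\|\mu_\e-\mu\|_*+\|\nu_\e-\nu\|_*\big)\le C\eta,\\
&\limsup_{\e\to0}\E_{\e,g_\e}(\mu_\e,\nu_\e)\le\E_0+\kappa+C\eta,
\end{split}
\end{equation}
where $C$ does not depend on $\eta$. A diagonal argument then finishes the proof.

\medskip
\emph{Step 1: Piecewise constant approximation.} Let $z=\mu-G$, so that $\A z=0$, and let $z_\delta$ be as in Lemma \ref{lem:moll}. Fix $\delta\le\eta$ with
\[
\|G-\Sd G\|_1+\|z_\delta-\Sd z\|_1\le\eta^2/3.
\]
Average $\Sd\mu$ and $\Sd\nu$ over a grid of open cubes of diameter at most $\eta$. If the grid is fine enough, we obtain
\[
\sigma'=\sum_l\rho_ls_l\one_{Q_l},\qquad\rho'=\sum_l\rho_l\one_{Q_l},
\]
with finitely many cubes $Q_l\subset\Omega$, $\rho_l>0$, $s_l\in V$, and $\|\sigma'-\Sd\mu\|_1\le\eta^2/3$. We have $\|\sigma'-\mu\|_*+\|\rho'-\nu\|_*\le C\eta$. Both operations are averages by positive kernels that preserve mass, so Jensen's inequality gives
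\begin{equation}\label{eq:jensen}
\sum_l|Q_l|\rho_l\oW(s_l)\le\E_0,\qquad\sum_l|Q_l|\rho_l=\nu(\oO).
\end{equation}
With $\hat G_\e$ and $H_\e$ from Lemma \ref{lem:loads}, put
\[
r_\e=\hat G_\e+z_\delta-\sigma'=(\hat G_\e-\Sd G)+(z_\delta-\Sd z)+(\Sd\mu-\sigma').
\]
Then $g_\e=\A(\sigma'+r_\e+H_\e)$, $\e\|r_\e\|_\infty\to0$, and $\|r_\e\|_1\le\eta^2$ for small $\e$.

\medskip
\emph{Step 2: Concentration on a small set.} Choose optimal decompositions $s_l=\sum_i\theta_{li}\tau_{li}$ in \eqref{eq:Wbar}. For small $\e$, apply Lemma \ref{lem:lam} in $Q_l$ to
\[
\e\rho_ls_l=\sum_i\frac{\e\rho_l\theta_{li}}{1-\eta}\,(1-\eta)\tau_{li}.
\]
This gives a field $S_\e$ with $\A S_\e=\e\A\sigma'$ and $\int_{Q_l}S_\e\dd x=\e\int_{Q_l}\sigma'\dd x$. It vanishes outside disjoint sets $E_{li}\subset Q_l$, and
\begin{equation}\label{eq:Eli}
|E_{li}|\le\frac{1+\eta}{1-\eta}\,\e\rho_l\theta_{li}|Q_l|,\qquad\dist\big(S_\e,[0,(1-\eta)\tau_{li}]\big)=O(\e)\ \text{ in }E_{li}.
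\end{equation}
Choose a Borel set $\omega'_\e\subset\bigcup_lQ_l$ containing all the $E_{li}$, with $|\omega'_\e\cap Q_l|=\frac{1+\eta}{1-\eta}\e\rho_l|Q_l|$.

Fix $\varrho>0$ such that $W\le1$ on $\{|\tau|\le\varrho\}$. For small $\e$, Lemma \ref{lem:fill} applies to $\e r_\e$ with $a=\eta\varrho/(4C_0)$. It gives $\tilde r_\e$ with
\[
\A\tilde r_\e=\e\A r_\e,\qquad|\tilde r_\e|\le\eta\varrho/4,\qquad|\{\tilde r_\e\ne0\}|\le C\eta\e.
\]
We define
\[
\mu_\e=\sigma_\e=\e^{-1}(S_\e+\tilde r_\e)+H_\e,\qquad\omega_\e=\omega_\e'\cup\{\tilde r_\e\ne0\}\cup\{H_\e\ne0\},\qquad\nu_\e=\e^{-1}\one_{\omega_\e}.
\]
Then $\A\mu_\e=g_\e$. By \eqref{eq:jensen}, \eqref{eq:Eli} and $|\tau|\le C(1+W(\tau))$, we have $\|S_\e\|_1\le C\e$ for small $\e$. The bound on the total variations and the first line of \eqref{eq:goal} follow by comparing integrals over the cubes $Q_l$.

\medskip
\emph{Step 3: The energy.} For small $\e$ we can write $S_\e+\tilde r_\e=(1-\eta)\tau+\frac\eta2w$ pointwise. Here $|w|\le\varrho$, $\tau\in[0,\tau_{li}]$ in $E_{li}$, and $\tau=0$ outside these sets. By convexity,
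\begin{equation}\label{eq:pointwise}
W(\e\sigma_\e)\le W(\tau)+\eta+W(2\e H_\e/\eta).
\end{equation}
Since $W(\tau)\le W(\tau_{li})$ in $E_{li}$, \eqref{eq:jensen} and \eqref{eq:Eli} give
\[
\frac1\e\int_{\omega_\e}\big(W(\tau)+\eta\big)\dd x\le\frac{1+\eta}{1-\eta}\,\E_0+C\eta.
\]
In setting (b), the last term of \eqref{eq:pointwise} contributes $o(1)$ by Lemma \ref{lem:loads}. In setting (a) we use \eqref{eq:pointwise} only where $H_\e=0$. The set $\{H_\e\ne0\}$ has measure $o(\e)$, and $S_\e+\tilde r_\e$ is bounded uniformly in $\e$. By \eqref{eq:pert} and Lemma \ref{lem:loads}, this set contributes at most $\kappa+o(1)$. In both settings we obtain the second line of \eqref{eq:goal}.
\end{proof}

\section{Penalized and prescribed weight}

To obtain Lipschitz shapes, we move the stress in almost empty cubes to a thin layer along their boundary.

\begin{lemma}\label{lem:cubes}
Let $1<p<\infty$, and let $\sigma\in L^p(\Omega;V)$ vanish outside a Borel set $\omega\subset\Omega$. Suppose that $Z=\supp\A\sigma$ has measure zero. For each $\eta>0$ there are a set $\tilde\omega$, equal to $\Omega$ minus finitely many disjoint closed cubes contained in $\Omega$, and a field $\tilde\sigma$ vanishing outside $\tilde\omega$, such that
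\[
\A\tilde\sigma=\A\sigma,\qquad\|\tilde\sigma-\sigma\|_p+|\tilde\omega\,\triangle\,\omega|<\eta.
\]
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,1)$. Let $F_j$ be the union of the closed dyadic cubes $Q\subset\Omega\setminus Z$ of side $2^{-j}$ with $|Q\cap\omega|\le|Q|/2$. By Lebesgue's density theorem, $\one_{F_j}\to\one_{\Omega\setminus\omega}$ a.e. Hence $\|\sigma\|_{L^p(F_j)}\to0$.

For each such $Q$, let $Q'$ be the concentric closed cube of side $(1-\vartheta)2^{-j}$. The distribution $\A(\sigma\one_Q)$ is balanced and supported in $\partial Q$. The shell $\operatorname{int}Q\setminus Q'$ is a connected Lipschitz domain. By Lemma \ref{lem:T} for the shell of the unit cube and by scaling, there is $\sigma_Q$ supported in the closed shell with
\[
\A\sigma_Q=\A(\sigma\one_Q),\qquad\|\sigma_Q\|_p\le C(\vartheta)\|\sigma\|_{L^p(Q)}.
\]
Replace $\sigma$ by $\sigma_Q$ in each $Q$ to obtain $\tilde\sigma$, and put $\tilde\omega=\Omega\setminus\bigcup Q'$. As $j\to\infty$, we have $\|\tilde\sigma-\sigma\|_p\to0$ and $\limsup|\tilde\omega\triangle\omega|\le n\vartheta|\Omega|$. Choose $\vartheta$ small, and then $j$ large.
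\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
(i) We have
\[
\G_{\e,g_\e}(\mu)=\min_\nu\big(\E_{\e,g_\e}(\mu,\nu)+\nu(\oO)\big),\qquad\G_{0,g}(\mu)=\min_\nu\big(\E_{0,g}(\mu,\nu)+\nu(\oO)\big).
\]
The first minimum is attained by $\omega=\{\sigma\ne0\}$. For the second, $h\le1+\oW$ gives one inequality. Equality holds for $\nu=t(\mathrm d\mu/\mathrm d|\mu|)\,|\mu|$, where $t(\tau)\in(0,h(\tau)]$ is the smallest minimizer in the definition of $h(\tau)$, a Borel function on the unit sphere. As $\nu\mapsto\nu(\oO)$ is weakly-* continuous, the claims follow from Theorem \ref{thm:main}.

\medskip
(ii) If $W$ is finite, the pair $(G,|G|/L)$ has finite energy, and its weight is less than one for large $L$. The lower bound follows from Theorem \ref{thm:main} (i) and (ii), applied to almost optimal stresses.

For the upper bound, let $\kappa<\infty$, let $\nu$ be a probability measure, and let $\E_{0,g}(\mu,\nu)<\infty$. For $t\in(0,1)$, put $(\mu^t,\nu^t)=(1-t)(\mu,\nu)+t(\mu',\nu')$. Then $1-t\le\nu^t(\oO)<1$. Since $\E_{0,g}$ is convex,
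\[
\limsup_{t\to0}\E_{0,g}(\mu^t,\nu^t)\le\E_{0,g}(\mu,\nu).
\]
A recovery sequence $(\sigma_\e,\e^{-1}\one_{\omega_\e})$ for $(\mu^t,\nu^t)$ satisfies $|\omega_\e|<\e$ for small $\e$. Enlarge $\omega_\e$ to a subset of $\Omega$ of measure $\e$, keeping $\sigma_\e=0$ on the added part. This leaves the energy unchanged, and changes $\e^{-1}\one_{\omega_\e}$ by at most $t+o(1)$ in total variation. We conclude by a diagonal argument, letting $t\to0$ and letting $\E_{0,g}(\mu,\nu)$ approach $\C_{0,g}(\nu)$.

\medskip
(iii) For fixed $\e$, the map $\sigma\mapsto\e^{-1}\int_\Omega W(\e\sigma)\dd x$ is continuous on $L^p$. Before enlarging $\omega_\e$ in the proof of (ii), apply Lemma \ref{lem:cubes} with $\eta$ so small that the volume stays below $\e$, and that the energy and the measure $\e^{-1}\one_{\omega_\e}$ change by $o(1)$. Then enlarge the set by shrinking the removed cubes continuously until its volume equals $\e$. If $\C_{0,g}(\nu)+\kappa=\infty$, any sequence of such sets with $\e^{-1}\one_{\omega_\e}\wsto\nu$ is a recovery sequence. One is obtained by applying the same two operations, with $\sigma=0$, to Borel sets of volume slightly less than $\e$ that approximate $\nu$.
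\end{proof}

\appendix

\section{The Michell integrand for the Frobenius norm}\label{app}

Let $\A=-\dv$ on $\Rsym$ and $W=|\cdot|^2$, and order eigenvalues so that $|\sigma_1|\le\dots\le|\sigma_n|$. Let $r$ be the largest index in $\{2,\dots,n\}$ with $(r-1)|\sigma_r|\le\sum_{i\le r}|\sigma_i|$. We claim that $\oW=h^2/4$ and
\begin{equation}\label{eq:h}
h(\sigma)=2\bigg(\frac1{r-1}\Big(\sum_{i\le r}|\sigma_i|\Big)^2+\sum_{i>r}\sigma_i^2\bigg)^{1/2}.
\end{equation}
Up to the factor $2$, this is the $(n-1)$-support norm \cite{AFS12} of the vector of eigenvalues.

By \eqref{eq:dual}, $\oW^*(e)=\frac14(|e|^2-\dist(e,\Lambda)^2)=\frac14\sum_{i\ge2}e_i^2$. As this is two-homogeneous, $h=2\oW^{1/2}$ is the support function of $\{\oW^*\le1\}$. By von Neumann's trace inequality,
\[
h(\sigma)=2\max\Big\{\sum_i|\sigma_i|x_i:\ 0\le x_1\le\dots\le x_n,\ \sum_{i\ge2}x_i^2\le1\Big\}.
\]
Put $a=\frac1{r-1}\sum_{i\le r}|\sigma_i|$. Then $|\sigma_r|\le a$, and $a<|\sigma_{r+1}|$ if $r<n$. For admissible $x$,
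\[
a\sum_{i=2}^rx_i-\sum_{i\le r}|\sigma_i|x_i=\sum_{i=2}^r(a-|\sigma_i|)(x_i-x_1)\ge0.
\]
The Cauchy--Schwarz inequality now gives ``$\le$'' in \eqref{eq:h}. Equality holds for $x$ proportional to $(a,\dots,a,|\sigma_{r+1}|,\dots,|\sigma_n|)$.

For $n=2$ we recover $2(|\sigma_1|+|\sigma_2|)$. For $n=3$ we get $2((|\sigma_1|+|\sigma_2|)^2+\sigma_3^2)^{1/2}$ if $|\sigma_1|+|\sigma_2|\le|\sigma_3|$, and $\sqrt2(|\sigma_1|+|\sigma_2|+|\sigma_3|)$ otherwise. These are the pointwise limits of the Allaire--Kohn envelopes used in \cite{Olb22}. In the notation of the arXiv version of that paper, the three-dimensional expression is $4\rho^{(3)}$; the prefactor $\sqrt2$ printed there should be read accordingly.

\begin{thebibliography}{GmR19}

\bibitem[AK93]{AK93} G.~Allaire and R.~V. Kohn. Optimal design for minimum weight and compliance in plane stress using extremal microstructures. \emph{European J. Mech. A Solids}, 12:839--878, 1993.

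\bibitem[AIR26]{AIR26} D.~Andreakis, F.~Iurlano, and F.~Rindler. Shape optimization of light structures with general Hooke's laws. arXiv:2609.08732, 2026.

\bibitem[AFS12]{AFS12} A.~Argyriou, R.~Foygel, and N.~Srebro. Sparse prediction with the $k$-support norm. In \emph{Advances in Neural Information Processing Systems} 25, 2012.

\bibitem[ANV26]{ANV26} A.~Arroyo-Rabasa, F.~Nobili, and I.~Y. Violo. Divergence-free concentrations come from vanishing sequences. arXiv:2609.24767, 2026.

\bibitem[BIR23]{BIR23} J.-F. Babadjian, F.~Iurlano, and F.~Rindler. Shape optimization of light structures and the vanishing mass conjecture. \emph{Duke Math. J.}, 172:43--103, 2023.

\bibitem[Bou03]{Bou03} G.~Bouchitt\'e. Optimization of light structures: the vanishing mass conjecture. In \emph{Homogenization, 2001 (Naples)}. Gakk\={o}tosho, Tokyo, 2003. arXiv:2001.02022.

\bibitem[Bou92]{Bou92} J.~Bourgain. Some consequences of Pisier's approach to interpolation. \emph{Israel J. Math.}, 77:165--185, 1992.

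\bibitem[CW71]{CW71} R.~R. Coifman and G.~Weiss. \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}. Lecture Notes in Mathematics 242. Springer, 1971.

\bibitem[CM10]{CM10} M.~Costabel and A.~McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.}, 265:297--320, 2010.

\bibitem[DPR16]{DPR16} G.~De~Philippis and F.~Rindler. On the structure of $\A$-free measures and applications. \emph{Ann. of Math.}, 184:1017--1039, 2016.

\bibitem[FMP98]{FMP98} I.~Fonseca, S.~M\"uller, and P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.}, 29:736--756, 1998.

\bibitem[GR26]{GR26} L.~Gennaioli and F.~Rindler. Concentration phenomena and the Vanishing Mass Conjecture. arXiv:2608.20899, 2026.

\bibitem[GmR19]{GmR19} F.~Gmeineder and B.~Rai\c{t}\u{a}. Embeddings for $\mathbb A$-weakly differentiable functions on domains. \emph{J. Funct. Anal.}, 277:108278, 2019.

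\bibitem[KS86]{KS86} R.~V. Kohn and G.~Strang. Optimal design and relaxation of variational problems I--III. \emph{Comm. Pure Appl. Math.}, 39, 1986.

\bibitem[Mic04]{Mic04} A.~G.~M. Michell. The limits of economy of material in frame-structures. \emph{Phil. Mag.}, 8:589--597, 1904.

\bibitem[Olb17]{Olb17} H.~Olbermann. Michell trusses in two dimensions as a $\Gamma$-limit of optimal design problems in linear elasticity. \emph{Calc. Var. Partial Differential Equations}, 56:166, 2017.

\bibitem[Olb22]{Olb22} H.~Olbermann. Michell truss type theories as a $\Gamma$-limit of optimal design in linear elasticity. \emph{Adv. Calc. Var.}, 15:305--322, 2022. arXiv:1909.05791.

\bibitem[Rai19]{Rai19} B.~Rai\c{t}\u{a}. Potentials for $\A$-quasiconvexity. \emph{Calc. Var. Partial Differential Equations}, 58:105, 2019.

\bibitem[Smi70]{Smi70} K.~T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.}, 188:53--77, 1970.

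\bibitem[Ste93]{Ste93} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
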